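# Short Proofs for Online MMS Allocation of Chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible chores arrive one at a time, and each must be given immediately to one of $n$ agents. Song, Tao, Wang, and Zhang (2025) proved two main theorems about this problem. No online algorithm guarantees an $(n-\varepsilon)$-MMS allocation, and a greedy algorithm guarantees $\min\{n,O(k),O(\log D)\}$-MMS. Here $k$ bounds the number of distinct disutilities of an agent, and $D$ bounds the ratio between any two of them.

We give short, self-contained proofs of both. For the lower bound, we replace the recursively built hard instance by an extremal argument: at a lexicographically largest limit state of the algorithm, a single item gives a contradiction. For the upper bound, we replace the continuous stacking game by one inequality on subsets, which also improves the constant. Finally, a small change to the greedy rule improves the guarantee to $\min\{n,O(\log k),O(\log\log D)\}$.

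## 1 Introduction

We consider the online division of indivisible chores among $n$ agents with additive disutilities. An agent's *min-max share* (MMS) is the disutility of the worst bundle when she splits all the chores into $n$ bundles as well as she can. An allocation is $\alpha$-MMS if nobody bears more than $\alpha$ times her share.

Every allocation is $n$-MMS. Zhou, Bai, and Wu [ZBW23] showed that online algorithms cannot beat the factor $2$. Song, Tao, Wang, and Zhang [STWZ25] and, concurrently, Seddighin and Seddighin [SS25] raised this lower bound to $n$. Neoh and Teh [NT26] later strengthened the inductive statement to cover proportionality up to any fixed number of chores.

The proofs in [STWZ25] and [SS25] share a plan. They build an adversary against algorithms that use only $n'$ agents and bound its running time. They then call it repeatedly, with rescaled disutilities and a smaller error parameter, to trap one more agent.

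Song et al. also analyze a greedy algorithm for instances with few disutility values. Their analysis passes through a continuous game, a rearrangement lemma, and a case analysis. This leads to the question we address.

> *Can the two bounds be proved without the recursive adversary and without the continuous game?*

### 1.1 Our Contribution

We reprove both theorems at full strength. Theorem 2 is the $(n-\varepsilon)$ lower bound, for every $n$ and $\varepsilon$. Its whole proof is in Section 4.2 and uses only the list-scheduling bound on MMS and compactness in $\mathbb R^n$. It needs no subroutine adversaries, running-time bounds, geometric sequences, or auxiliary error parameters. Because that proof is non-constructive, Section 4.3 separately gives a hard instance defined by one formula.

Theorem 1 is the upper bound, for the same algorithm as in [STWZ25]. If each agent has at most $\kappa$ disutility values after rounding, we obtain the ratio $3\kappa+2$ in place of their $8\kappa+2$. Theorem 3 shows that a variant of the algorithm achieves $3\log_2\kappa+6$.

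### 1.2 Our Techniques

**An invariant for all subsets.** The greedy algorithm maintains $n\kappa$ counters called pressures. Song et al. bound the sum of the largest pressures by a quadratic function, and their induction averages two instances of this bound. We keep both ideas but state the bound for *every* set of pressures. Nothing then has to be sorted, and the inductive step becomes one line of algebra.

**Negative result.** For each agent, we record how far her burden exceeds a fixed fraction $\rho<1$ of her total disutility. We may measure this in any unit that is at least her largest item. A $\rho n$-MMS guarantee bounds these numbers from above, and enlarging a unit moves a negative number toward zero. So the closure of the set of recorded vectors has a lexicographically largest point. At that point, we find one item that no agent can take.

### 1.3 Other Related Work

The pressure process is an instance of the greedy carpool rule of Fagin and Williams [FW83]. With $q$ participants, this rule has unfairness at most $(q-1)/2$; see [AAN+98, CNP+05]. Used directly, that bound would give only $O(n\kappa)$ here. Our Lemma 3 is in the spirit of that literature, and we claim no novelty for subset invariants as a method.

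Slack normalized by a largest item is used in the lower bounds for goods of Neoh and Teh [NT26] and Du and Sun [DS26], which steer it with explicit strategies. Studying a set of positions in which a player can stay forever is a classical approach to balancing games [Bár79]. We have not seen the lexicographic argument applied to online fair division. The exponential weights in Section 5 are a standard tool of online load balancing [AAF+97].

## 2 Preliminaries

### 2.1 Model

The agents are $[n]=\{1,\dots,n\}$, and the items are $M=[m]$, numbered in order of arrival. We assume $n\ge2$, as all the theorems are trivial for one agent. When item $j$ arrives, its disutilities $d_1(j),\dots,d_n(j)\ge0$ are revealed, and the algorithm assigns it irrevocably. We write $d_i(S)=\sum_{j\in S}d_i(j)$ and $d_i^{\max}=\max_j d_i(j)$, and $A_i$ denotes agent $i$'s bundle.

As in [STWZ25], algorithms are deterministic and know nothing about future items, including their number. The remark in Section 4.3 covers randomization and a known number of items.

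Let $k$ be the largest number of distinct disutilities of any one agent. Let $D=\max_i\big(d_i^{\max}/\min_j d_i(j)\big)$, with $D=\infty$ if some disutility is zero.

### 2.2 Fairness Notions

**Definition 1 (Min-max share).** The min-max share of agent $i$ is
$$\mathrm{MMS}_i=\min_{(B_1,\dots,B_n)}\ \max_{\ell\in[n]} d_i(B_\ell),$$
where the minimum is over partitions of $M$ into $n$ possibly empty bundles. An allocation is *$\alpha$-MMS* if $d_i(A_i)\le\alpha\cdot\mathrm{MMS}_i$ for all $i$.

We use only the following standard bounds [Gra66].

**Lemma 1.** $\max\{d_i(M)/n,\ d_i^{\max}\}\le \mathrm{MMS}_i\le d_i(M)/n+d_i^{\max}$.

*Proof.* In any partition, some bundle has at least the average disutility, and some bundle contains the largest item. For the upper bound, place the items one by one, each in a currently lightest bundle. That bundle has disutility at most $d_i(M)/n$ before the item is added. ∎

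In particular, every allocation is $n$-MMS.

## 3 The Greedy Algorithm

Define the *type* of item $j$ for agent $i$ to be $d_i(j)$ rounded up to an integer power of two, with zero as a separate type. Let $\kappa$ be the largest number of types of any one agent, so that
$$\kappa\le\min\{k,\ \lceil\log_2D\rceil+1\}.$$
This section proves the positive result of [STWZ25] in the following form.

**Theorem 1.** Algorithm 1 guarantees a $\min\{n,3\kappa+2\}$-MMS allocation, and hence a $\min\{n,O(k),O(\log D)\}$-MMS allocation.

### 3.1 The Algorithm and an Overview of the Analysis

At any time, let $N_i^\theta$ be the number of items so far that have type $\theta$ for agent $i$. Let $a_i^\theta$ be the number of these that she has received. The *pressure* of the pair $(i,\theta)$ is
$$h(i,\theta)=n\,a_i^\theta-N_i^\theta .$$

> **Algorithm 1 (Greedy over Pressure [STWZ25]).** When an item arrives with types $\theta_1,\dots,\theta_n$ for the $n$ agents, give it to an agent $i$ minimizing $h(i,\theta_i)$. Break ties arbitrarily.

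Each item thus *touches* the $n$ pairs $(i,\theta_i)$. A touched pair of smallest pressure gains $n-1$, and each of the other touched pairs loses $1$. Our pressures are those of [STWZ25] multiplied by $n-1$, so the decisions are identical. The algorithm does not need to know $k$, $D$, or $\kappa$.

We first reduce the MMS guarantee to a bound on the counts $a_i^\theta$, and then obtain that bound from the pressures.

### 3.2 Item Counts and the Competitive Ratio

**Lemma 2.** Let $b,c\ge0$. If $a_i^\theta\le cN_i^\theta/n+b$ for all $i$ and $\theta$, then the allocation is $(2c+3b)$-MMS.

*Proof.* Fix an agent $i$; we may assume $d_i^{\max}>0$. For each of her types $\theta$, let $V^\theta$ be the largest unrounded disutility of that type. Every item of the type has disutility at least $V^\theta/2$, so $\sum_\theta V^\theta N_i^\theta\le2d_i(M)$.

Her highest type has $V^\theta=d_i^{\max}$. Her other nonzero types are distinct powers of two below $d_i^{\max}$, so they sum to less than $2d_i^{\max}$. Hence $\sum_\theta V^\theta\le3d_i^{\max}$. By Lemma 1,
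$$d_i(A_i)\le\sum_\theta V^\theta a_i^\theta\le 2c\,\frac{d_i(M)}n+3b\,d_i^{\max}\le(2c+3b)\,\mathrm{MMS}_i.\qquad∎$$

### 3.3 Analysis of the Pressures

Fix the input. Let $U$ be the set of all pairs $(i,\theta)$ that it ever touches, padded with unused pairs to have size $q=n\kappa$. For $S\subseteq U$, let $h(S)$ be the total pressure of $S$.

**Lemma 3.** At all times, every $S\subseteq U$ satisfies $h(S)\le g(|S|)$, where $g(s)=s(q-s)$.

*Proof.* Initially all pressures are zero, so the claim holds. Suppose it holds when an item arrives. Let $T$ be the set of touched pairs, and let $p\in T$ be the pair of the recipient. If $p\notin S$, then $h(S)$ does not increase.

If $p\in S$, put $R=T\setminus S$, $r=|R|$, and $s=|S|$. The item increases $h(S)$ by $(n-1)-(n-1-r)=r$. Before the update, the greedy choice gives $r\,h(p)\le h(R)$. Therefore
$$(r+1)\,h(S)\le h(S\cup R)+r\,h(S\setminus\{p\})\le g(s+r)+r\,g(s-1)=(r+1)\big(g(s)-r\big).$$
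The equality follows from $g(s+t)=g(s)+t(q-2s)-t^2$ with $t=r$ and $t=-1$. Thus $h(S)+r\le g(s)$, as required. ∎

*Proof of Theorem 1.* For a singleton, Lemma 3 gives $n\,a_i^\theta-N_i^\theta\le n\kappa-1$, so $a_i^\theta\le N_i^\theta/n+\kappa$. Apply Lemma 2 with $c=1$ and $b=\kappa$, and recall that every allocation is $n$-MMS. ∎

## 4 Negative Results

We now turn to unrestricted disutilities.

**Theorem 2** ([STWZ25, SS25])**.** For every $n$ and every $\varepsilon>0$, no online algorithm for $n$ agents guarantees an $(n-\varepsilon)$-MMS allocation.

### 4.1 Warm-Up: the Picture for Two Agents

This subsection is motivation only. We will represent the algorithm's state by a point in the plane. An item raises its recipient's coordinate and lowers the other coordinate, each in proportion to the relevant agent's disutility.

Suppose the algorithm can always keep the point inside a closed set $C$, and the point is now the highest among the rightmost points of $C$. A step straight up leaves $C$. Since $C$ is closed, so does a step up and very slightly to the left. Now release an item that is tiny for agent 1 and substantial for agent 2. If agent 2 takes it, the point makes exactly such a step. If agent 1 takes it, the point moves to the right. Either way, it leaves $C$.

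### 4.2 Proof of Theorem 2, General Case

Suppose that some algorithm guarantees $\rho n$-MMS, where $0<\rho<1$. Take any finite input and any *units* $u_1,\dots,u_n>0$ with $u_i\ge d_i^{\max}$. The algorithm's allocation then defines a *state* $z\in\mathbb R^n$ by
$$z_i=\frac{d_i(A_i)-\rho\,d_i(M)}{u_i}.$$
The units belong to the analysis and do not affect the algorithm. Let $C$ be the closure of the set of all states, over all inputs and all choices of units. Write $e_i$ for the $i$-th standard basis vector.

**Lemma 4.** Every $z\in C$ has the following properties.

1. Each coordinate of $z$ is at most $n$.
2. Replacing any coordinate of $z$ by zero gives a point of $C$.
3. For every $x\in(0,1]^n$, there is an $i$ such that $z-\rho x+x_ie_i\in C$.

*Proof.* First let $z$ be a state.

1. The guarantee and Lemma 1 give $d_i(A_i)\le\rho\,d_i(M)+\rho n\,u_i$.
2. Keep the input and the other units fixed, and let $u_i\to\infty$.
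3. Append an item with disutilities $(x_1u_1,\dots,x_nu_n)$ and keep the same units. If the algorithm gives it to agent $i$, the new state is $z-\rho x+x_ie_i$.

Each property defines a closed set of points $z$, so it extends from the states to $C$. For the third property with a fixed $x$, this set is a union of $n$ translates of $C$. ∎

*Proof of Theorem 2.* Replacing the negative coordinates of a point of $C$ by zero gives a point of $C\cap[0,n]^n$, by properties 1 and 2. This set is therefore nonempty, and it is compact. Let $z$ be its lexicographically largest point, found by maximizing the first coordinate, then the second, and so on. Since the replacement lowers no coordinate, $z$ is lexicographically largest in all of $C$.

Put $P_i(x)=z-\rho x+x_ie_i$. We choose one vector $x$ for which all of $P_1(x),\dots,P_n(x)$ lie outside $C$.

Start with $x=0$. For $i=n,n-1,\dots,1$, raise $x_i$ to a value in $(0,1]$ so small that $P_{i+1}(x),\dots,P_n(x)$ stay outside $C$. This is possible because $C$ is closed. At this moment $x_1=\dots=x_{i-1}=0$. So $P_i(x)$ agrees with $z$ in its first $i-1$ coordinates and exceeds it by $(1-\rho)x_i>0$ in coordinate $i$. By the choice of $z$, the point $P_i(x)$ is now outside $C$ too.

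The final vector $x\in(0,1]^n$ contradicts property 3. ∎

### 4.3 An Explicit Hard Instance

The proof of Theorem 2 is complete. For readers who want an explicit adversary, we add an independent argument. It uses the geometric growth and rescaling of [STWZ25, SS25], but needs no advance bound on how long an agent can be skipped. The choice of the losing agent follows the bounded-gaps argument behind Brown's lemma [Bro71].

Fix an integer $K\ge2$ with $n/K<\varepsilon$. For $0\le i\le n$, let $r_i(j)$ be the length of the longest run of items immediately before $j$ that all went to agents in $[i]$. Thus
$$0=r_0(j)\le r_1(j)\le\dots\le r_n(j)=j-1.$$
The adversary sets
$$d_i(j)=K^{\,j-r_i(j)+r_{i-1}(j)}.$$

**Proposition 1.** Against this adversary, every infinite sequence of recipients has a finite prefix whose allocation is not $(n-\varepsilon)$-MMS.

*Proof.* Since $r_0$ is bounded and $r_n$ is not, there are $i\in[n]$ and an integer $G$ such that $r_i$ is unbounded while $r_{i-1}(j)<G$ for all $j$.

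Given a positive integer $L$, choose $t$ with $r_i(t)\ge LG$, and put $s=t-r_i(t)$. Items $s,\dots,t-1$ all go to agents in $[i]$, and no $G$ consecutive ones all go to $[i-1]$. So agent $i$ receives at least $L$ of them. Stop at the last one she receives, and call it $m$.

Divide agent $i$'s disutilities by $K^s$. Originally $d_i(j)\le K^j$, so the items before $s$ now total less than $1$. For $s\le j\le m$ we have $j-r_i(j)=s$, so item $j$ now has disutility $K^{r_{i-1}(j)}$. Let $W\ge L$ be the total disutility of items $s,\dots,m$.

Cut these items into blocks, ending a block at each item that agent $i$ receives. Each block has disutilities $1,K,\dots,K^\ell$ for some $\ell<G$. She receives the last item, which is at least a $1-1/K$ fraction of the block. By Lemma 1,
$$\frac{d_i(A_i)}{\mathrm{MMS}_i}\ge\frac{(1-1/K)\,W}{(W+1)/n+K^G}.$$
As $L\to\infty$, the right side tends to $n-n/K>n-\varepsilon$. ∎

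**Remark.** The finite recipient sequences with no violating prefix form a finitely branching tree with no infinite path. By König's lemma, used in the same way in [NT26], a violation occurs within a number of items that depends only on $n$ and $\varepsilon$. This holds for every sequence of recipients, so the lower bound also applies to randomized algorithms facing an adaptive adversary. Padding with items of zero disutility extends it to algorithms that are told $m$ in advance.

## 5 Improving the Ratio with Exponential Pressures

Lemma 2 tolerates a constant factor $c>1$ in the counts, which Algorithm 1 does not exploit. To use this freedom, replace the pressure $h$ by the weight
$$w(i,\theta)=2^{a_i^\theta}\Big(\frac n{n+1}\Big)^{N_i^\theta},$$
and give each item to an agent minimizing $w(i,\theta_i)$. This rule also needs no knowledge of $k$ or $D$.

**Theorem 3.** The modified algorithm guarantees a $\min\{n,\ 3\log_2\kappa+6\}$-MMS allocation, and hence a $\min\{n,O(\log k),O(\log\log D)\}$-MMS allocation.

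*Proof.* The $n\kappa$ pairs in $U$ start with weight $1$. Suppose an item touches pairs of total weight $W$. The recipient's pair $p$ has $w(p)\le W/n$, so the new total weight of the touched pairs is
$$\big(W+w(p)\big)\frac n{n+1}\le W.$$
Hence the total weight of $U$ never exceeds $n\kappa$.

A weight increases only when its pair is chosen. At that moment it is at most $W/n\le\kappa$, and it at most doubles. So every weight is always at most $2\kappa$. Taking logarithms,
$$a_i^\theta\le N_i^\theta\log_2\Big(1+\frac1n\Big)+\log_2(2\kappa)\le\frac32\cdot\frac{N_i^\theta}n+1+\log_2\kappa .$$
Lemma 2 with $c=3/2$ and $b=1+\log_2\kappa$ completes the proof. ∎
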